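\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm,enumerate,geometry,cite}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}{Claim}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pf}{\operatorname{Pf}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\bJ}{\mathbf{J}}
\allowdisplaybreaks

\begin{document}

\title{Gaussian approximation of sparse fermionic Hamiltonians of arbitrary locality}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $H$ be a traceless fermionic Hamiltonian whose terms contain at most $q$ Majorana operators each, and in which every Majorana operator occurs in at most $k$ terms. For every fixed $q$, we prove that some Gaussian state has energy of modulus at least $k^{-1/2-o(1)}\|H\|$, and that the exponent $1/2$ is best possible for $q\geq 4$. The best previous guarantee was of order $1/k$. For efficient algorithms the answer is different. The ratio $1/(9qk)$ can be achieved in randomized polynomial time, which answers a question of Hothem, Parekh, and Thompson, but no ratio better than $O\big(k^{-1+12/(q+4)}\big)$ can be achieved unless $\mathrm{NP}\subseteq\mathrm{BPP}$.
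\end{abstract}

\section{Introduction}

Let $\gamma_1,\ldots,\gamma_{2n}$ be {\it Majorana operators}, that is, Hermitian operators on $\mathbb{C}^{2^n}$ with $\gamma_u\gamma_v+\gamma_v\gamma_u=2\delta_{uv}$. We call their indices {\it modes}. For a set $S=\{v_1<\cdots<v_s\}$ of modes with $s$ even, let $\gamma_S=\mathrm{i}^{s/2}\gamma_{v_1}\cdots\gamma_{v_s}$. A {\it Hamiltonian} is a non-zero operator
$$H=\sum_S h_S\gamma_S,$$
where $S$ ranges over the non-empty even sets and the $h_S$ are real. Its {\it terms} are the sets $S$ with $h_S\neq 0$. It is {\it $k$-sparse} if every mode lies in at most $k$ terms. For even $q$, it is {\it $q$-local} if all terms have size at most $q$, and {\it strictly $q$-local} if all have size exactly $q$. Its largest eigenvalue and its operator norm satisfy $0<\lambda_{\max}(H)\leq\|H\|\leq\|h\|_1=\sum_S|h_S|$.

The {\it Gaussian states}, which are the trial states of generalized Hartree--Fock theory, correspond to the real antisymmetric $2n\times 2n$ matrices $\Gamma$ with $\|\Gamma\|\leq 1$. By Wick's theorem, the energy of such a state is
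$$E_H(\Gamma)=\sum_S h_S\Pf(\Gamma_S),$$
where $\Gamma_S$ is the principal submatrix on $S$; see \cite{hsht}. If $M$ is a matching on the modes, and $\Gamma_{uv}$ is $\pm 1$ for $uv\in M$ and $0$ otherwise, then $\Gamma$ is a {\it matching state}. A set $S$ is {\it consistent} with $M$ if it is a union of edges of $M$. In a matching state, $\Pf(\Gamma_S)$ is $\pm 1$ for consistent $S$ and $0$ for all other $S$.

We study how large a fraction of the optimal energy Gaussian states can reach. For $4$-local Hamiltonians, Bravyi, Gosset, K\"onig, and Temme \cite{bgkt} obtained the ratio $\Omega(1/(n\log n))$, and the Sachdev--Ye--Kitaev (SYK) model shows that no constant ratio is possible \cite{hts,ho}. Herasymenko, Stroeks, Helsen, and Terhal \cite{hsht} found that sparsity removes the dependence on $n$. They proved a ratio of order $1/(qk)^2$ in the strictly $q$-local case, and raised the problem of improving it. Hothem, Parekh, and Thompson \cite{hpt} improved it to $1/(qk+1)$, and obtained $\Omega(1/(qk^2))$ for all $q$-local Hamiltonians. To our knowledge, $1/k$ has remained the best order; see \cite{dfs,pa} for recent accounts.

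These results compare the energy with $\|h\|_1$. For classical constraints \cite{ba} and for qubits \cite{hm}, the same comparison gives the better order $1/\sqrt{k}$ for the modulus of the energy. For fermions it cannot, because $\|H\|$ itself may be as small as $\|h\|_1/k$ \cite{hpt}. Our main result shows that the order $1/\sqrt{k}$ holds nevertheless, up to logarithms and for every locality, when the energy is compared with the true norm. Throughout, $c_q$ and $C_q$ denote positive constants depending only on $q$.

\begin{theorem}\label{thm1}
If $H$ is a $k$-sparse $q$-local Hamiltonian, then there is a matching state $\Gamma$ with
$$|E_H(\Gamma)|\geq\frac{c_q}{\sqrt{k}\,\log^q(2k)}\,\|H\|.$$
\end{theorem}

The dense SYK models limit the ratio to $O\big(k^{-(q-2)/(4q-4)}\big)$ \cite{ho,hsht}. For $q=4$, sparsified SYK models limit it to $k^{-1/2+o(1)}$ \cite{dkka}. The next result shows that the exponent in Theorem \ref{thm1} is optimal for all $q\geq 4$.

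\begin{theorem}\label{thm2}
For even $q\geq 4$ and $k\geq 2q$, there is an explicit $k$-sparse strictly $q$-local Hamiltonian $H$ such that $|E_H(\Gamma)|\leq C_q\lambda_{\max}(H)/\sqrt{k}$ for every Gaussian state $\Gamma$.
\end{theorem}

The results of \cite{hsht,hpt} are algorithmic, and Hothem et al.~\cite{hpt} ask whether the ratio $\Omega(1/(qk))$ can be achieved for all $q$-local Hamiltonians. We show that it can, and that the exponent of $k$ in this ratio is asymptotically optimal as $q$ grows. Our algorithms are randomized and have to succeed with probability at least $2/3$.

\begin{theorem}\label{thm3}
\begin{enumerate}[(i)]
\item For a $k$-sparse $q$-local Hamiltonian $H$, one can find in polynomial time a matching state $\Gamma$ with $E_H(\Gamma)\geq\|h\|_1/(9qk)$.
\item Let $q\geq 10$ be even, and let $k$ be sufficiently large. Unless $\mathrm{NP}\subseteq\mathrm{BPP}$, no polynomial time algorithm finds, for every $k$-sparse strictly $q$-local Hamiltonian $H$, a Gaussian state $\Gamma$ with
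$$|E_H(\Gamma)|\geq C_q\,k^{-1+\frac{12}{q+4}}\,\lambda_{\max}(H).$$
\end{enumerate}
\end{theorem}

In particular, under the same assumption, Theorem \ref{thm1} has no algorithmic version for $q\geq 22$. The three theorems are proved in Section 2. First, we record what they give for the ratio with respect to $\lambda_{\max}$ that is considered in \cite{hsht,hpt}.

\begin{corollary}\label{cor}
Let $q\geq 6$ with $q\equiv 2\pmod 4$, and let $k\geq 2q$. If $\alpha_q(k)$ is the infimum of $\max_\Gamma E_H(\Gamma)/\lambda_{\max}(H)$ over all $k$-sparse strictly $q$-local Hamiltonians $H$, then
$$\frac{c_q}{\sqrt{k}\,\log^q(2k)}\leq\alpha_q(k)\leq\frac{C_q}{\sqrt{k}}.$$
\end{corollary}
\begin{proof}
Since $q/2$ is odd, we have $E_H(-\Gamma)=-E_H(\Gamma)$. Hence $\max_\Gamma E_H(\Gamma)=\max_\Gamma|E_H(\Gamma)|$, and the bounds follow from Theorems \ref{thm1} and \ref{thm2}.
\end{proof}

The main step towards Theorem \ref{thm1} bounds $\|H\|$ in terms of a random matching. Covering Majorana monomials by random commuting families was studied for shadow tomography by King, Gosset, Kothari, and Babbush \cite{kgkb} and by Janzer, Jin, Sudakov, and Wu \cite{jjsw}. Our bound uses the known device of estimating an odd operator by its anticommutator; see \cite{ho} and Christiansen \cite{ch}, who attributes it to Bell. We apply this device to many factors of a high power of $H$ at once, after moving to a Grassmann algebra, where even elements commute.

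\section{Proofs}

\begin{proof}[Proof of Theorem \ref{thm1}]
For a finite ordered set $X$, let $\Lambda(X)$ be the complex Grassmann algebra with generators $\theta_x$ for $x\in X$. Let $\theta_S$ be the product of the generators in $S$ in increasing order. We write $\eta=\sum_S\eta_S\theta_S$ and $\|\eta\|^2=\sum_S|\eta_S|^2$. For $J\subseteq X$, let $\partial_J$ be the linear map with $\partial_J(\theta_T\theta_J)=\theta_T$ for $T\cap J=\emptyset$, and $\partial_J\theta_S=0$ for $J\not\subseteq S$.

If $\mu$ is a probability distribution on the matchings on $X$, let $\mu(S)$ be the probability that $S$ is consistent with the random matching. In particular, $\mu(\emptyset)=1$. For a family $a=(a_S)$ indexed by the even subsets of $X$, let
$$\|a\|_*=\max_\mu\sum_S|a_S|\sqrt{\mu(S)}.$$
This is a norm. It is monotone in each $|a_S|$, and it does not change if $X$ is enlarged or relabeled. We apply it both to $h$ and to even elements of $\Lambda(X)$.

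We begin with a Hadamard-type inequality that penalizes the repeated use of a generator.

\begin{claim}\label{c1}
Let $\tau_1,\ldots,\tau_p\in\Lambda(X)$ be odd. For a sequence $\bJ=(J_1,\ldots,J_p)$ of odd subsets of $X$, let $m_x=|\{i:x\in J_i\}|$. Then
$$\|\tau_1\cdots\tau_p\|^2\leq\sum_{\bJ}\Bigg(\prod_{x\in X}\frac{1+m_x}{m_x!}\Bigg)\Bigg\|\prod_{i=1}^p\partial_{J_i}\tau_i\Bigg\|^2.$$
\end{claim}
\begin{proof}
We identify each element with the operator of left multiplication by it, so that $\theta_x^\dagger\theta_y+\theta_y\theta_x^\dagger=\delta_{xy}$. For odd $\sigma$ and $\tau$, we show that
\begin{equation}\label{e1}
\sum_{J\subseteq X}(-1)^{|J|}(\partial_J\sigma)^\dagger(\partial_J\tau)=-\tau\sigma^\dagger.
\end{equation}
It suffices to consider $\tau=\theta_S\theta_R$ and $\sigma=\theta_T\theta_R$ with pairwise disjoint $R$, $S$, and $T$. Here $|S|$ and $|T|$ have the same parity, and $|R|+|S|$ is odd. Only sets $J\subseteq R$ contribute, and the left hand side equals
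$$\theta_T^\dagger\theta_S\sum_{J\subseteq R}(-1)^{|J|}\prod_{x\in R\setminus J}\theta_x^\dagger\theta_x
=\theta_T^\dagger\theta_S\prod_{x\in R}\big(-\theta_x\theta_x^\dagger\big)
=(-1)^{|R|+|S|}\,\theta_S\theta_R\theta_R^\dagger\theta_T^\dagger.$$
This proves (\ref{e1}). Taking $\sigma=\tau$ and dropping non-negative summands gives $\|\tau\eta\|^2\leq\sum_{J\text{ odd}}\|(\partial_J\tau)\eta\|^2$ for every $\eta$.

For a vector $m$ of non-negative integers, let $\|\eta\|_m^2=\sum_S|\eta_S|^2\prod_{x\notin S}(1+m_x)$. Applying the last inequality after the substitution $\theta_x\mapsto\theta_x/\sqrt{1+m_x}$, and using that $\|\cdot\|_m$ is non-decreasing in $m$, we get
$$\|\tau\eta\|_m^2\leq\sum_{J\text{ odd}}\frac{\|(\partial_J\tau)\eta\|_m^2}{\prod_{x\in J}(1+m_x)}
\leq\sum_{J\text{ odd}}\frac{\|(\partial_J\tau)\eta\|_{m+\mathbf{1}_J}^2}{\prod_{x\in J}(1+m_x)}.$$
Starting with $m=0$, apply this to $\tau_1,\ldots,\tau_p$ in turn. This is possible because the even elements $\partial_{J_i}\tau_i$ are central. The denominators multiply to $\prod_x m_x!$, and finally $\|\eta\|_m^2\leq\|\eta\|^2\prod_x(1+m_x)$.
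\end{proof}

\begin{claim}\label{c2}
For every even $r\geq 0$, there is a constant $A_r\geq 1$ such that
$$|(\exp\omega)_U|\leq\exp(A_r\|\omega\|_*)$$
for every $X$, every even $\omega\in\Lambda(X)$ of degree at most $r$, and every $U\subseteq X$.
\end{claim}
\begin{proof}
We use induction on $r$, with $A_0=1$. Let $r\geq 2$. Since $\|\omega\|_*=|\omega_\emptyset|+\|\omega-\omega_\emptyset\|_*$, we may assume that $\omega_\emptyset=0$. We may also assume that $X=U$. Let $s=|U|$.

Write $\omega=\sum_{i\in U}\theta_i\tau_i$, where $\theta_i\tau_i$ collects the monomials with smallest element $i$. Then $\exp\omega=\prod_i(1+\theta_i\tau_i)$. Expanding this product, we find a set $I\subseteq U$ with
$$|(\exp\omega)_U|\leq 2^s\Big\|\prod_{i\in I}\tau_i'\Big\|,$$
where $\tau_i'\in\Lambda(U\setminus I)$ arises from $\tau_i$ by deleting all monomials that meet $I$. We apply Claim \ref{c1} to this product. For $\bJ=(J_i)_{i\in I}$, let $w_i=w_i(\bJ)=\prod_{x\in J_i}m_x^{-1/2}$, so that $\prod_iw_i^2=\prod_xm_x^{-m_x}$. Only sequences with $\sum_xm_x\leq rs$ contribute, and $(1+m)/m!\leq 6^mm^{-m}$ for all integers $m\geq 0$. Therefore,
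\begin{equation}\label{e2}
|(\exp\omega)_U|^2\leq 4^s6^{rs}Z,\qquad\text{where}\qquad Z=\sum_{\bJ}\Big\|\prod_{i\in I}w_i\,\partial_{J_i}\tau_i'\Big\|^2.
\end{equation}
We may assume that $Z>0$. Choose $\bJ$ at random with probability $\nu(\bJ)$ proportional to its summand in $Z$, and let $\nu_i$ be the distribution of $J_i$. Let
$$Y_i=\frac{w_i\,\partial_{J_i}\tau_i'}{\sqrt{\nu_i(J_i)}}\qquad\text{and}\qquad
F(\bJ)=\max_\mu\sum_{i\in I}\sum_T|(Y_i)_T|\sqrt{\mu(T)},$$
and let $\mu_{\bJ}$ attain this maximum.

The $Y_i$ are even and have degree at most $r-2$. Their product is the average of $\big(\prod_i\bar z_i\big)\exp\big(\sum_iz_iY_i\big)$ over independent uniform points $z_i$ of the unit circle, and $\|\sum_iz_iY_i\|_*\leq F(\bJ)$. By induction,
$$\frac{Z\,\nu(\bJ)}{\prod_i\nu_i(J_i)}=\Big\|\prod_{i\in I}Y_i\Big\|^2\leq 2^s\exp\big(2A_{r-2}F(\bJ)\big).$$
We take logarithms and expectations. Since the relative entropy of $\nu$ with respect to $\prod_i\nu_i$ is non-negative, this gives
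\begin{equation}\label{e3}
Z\leq 2^s\exp\big(2A_{r-2}\,\E[F(\bJ)]\big).
\end{equation}
By the Cauchy--Schwarz inequality,
\begin{align}
\E[F(\bJ)]&=\sum_{i,J,T}|\omega_{\{i\}\cup J\cup T}|\,\frac{\E\big[\mathbf{1}_{J_i=J}\,w_i\sqrt{\mu_{\bJ}(T)}\big]}{\sqrt{\nu_i(J)}}\nonumber\\
&\leq\sum_{i,J,T}|\omega_{\{i\}\cup J\cup T}|\sqrt{\E\big[\mathbf{1}_{J_i=J}\,w_i^2\,\mu_{\bJ}(T)\big]}.\label{e4}
\end{align}
Here $i\in I$, the sets $J,T\subseteq U\setminus I$ are disjoint, all their elements exceed $i$, and $\nu_i(J)>0$.

We now build one random matching that accounts for all these expectations. Choose $\bJ$ according to $\nu$. Every $x$ with $m_x>0$ picks, independently and uniformly, an index $i$ with $x\in J_i$. The block $\{i\}\cup J_i$ {\it survives} if all elements of $J_i$ pick $i$, which has probability $w_i^2$ given $\bJ$. The surviving blocks are disjoint even sets. Independently of the picks, choose a matching $M'$ according to $\mu_{\bJ}$, and color each element of $U$ red or blue by a fair coin. Take a perfect matching on every surviving block that is entirely red, together with the edges of $M'$ that are entirely blue. The distribution $\mu$ of this matching satisfies
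$$\mu(\{i\}\cup J\cup T)\geq 2^{-r}\,\E\big[\mathbf{1}_{J_i=J}\,w_i^2\,\mu_{\bJ}(T)\big]$$
for every triple contributing to (\ref{e4}). Each set arises from at most $2^r$ triples, so $\E[F(\bJ)]\leq 4^r\|\omega\|_*$.

With $K=\sqrt{8\cdot 6^r}$, the inequalities (\ref{e2}) and (\ref{e3}) now give
$$|(\exp\omega)_U|\leq K^{|U|}\exp\big(4^rA_{r-2}\|\omega\|_*\big).$$
Apply this after the substitution $\theta_x\mapsto K\theta_x$. The left hand side is multiplied by $K^{|U|}$, and $\|\omega\|_*$ is multiplied by at most $K^r$. The claim follows with $A_r=(4K)^rA_{r-2}$.
\end{proof}

The next claim transfers this bound to Majorana operators.

\begin{claim}\label{c3}
$\|H\|\leq C_q\log^q(2k)\,\|h\|_*$.
\end{claim}
\begin{proof}
Let $\tr$ be the normalized trace, and let $p$ be a positive even integer. Let $\Omega=\{0,1\}^{\{1,2,\ldots\}}$ carry the uniform product measure and the lexicographic order. A {\it configuration} consists of terms $S_1,\ldots,S_p$ and distinct {\it times} $t_1,\ldots,t_p\in\Omega$. Its {\it value} is the normalized trace of the product of the operators $h_{S_j}\gamma_{S_j}$, arranged by increasing time. Summing the values over the terms and integrating over the times gives $\tr(H^p)$.

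To a finite set $P\subseteq\Omega$, we assign a labeled binary tree with $|P|$ leaves. It is empty if $P=\emptyset$, and a single leaf if $|P|=1$. Otherwise, its root is labeled by the first position $\ell$ in which the elements of $P$ do not all agree. Its left and right subtrees are the trees of $\{t\in P:t(\ell)=0\}$ and $\{t\in P:t(\ell)=1\}$. The {\it gap} of an inner node is its label minus the label of its parent, where the latter is taken to be $0$ for the root. The {\it forest} of a configuration consists of the trees $\mathcal{T}_v$ of the sets $\{t_j:v\in S_j\}$, one for each mode $v$. The {\it length} of a tree or forest is the sum of its gaps.

First, we bound the contribution to $\tr(H^p)$ of all configurations with one fixed forest. It is $0$ if some tree has an odd number of leaves, so we assume that this is not the case. Let $U$ be the set of pairs $(v,b)$, where $b$ is a leaf of $\mathcal{T}_v$. We order $U$ by $v$ and then from left to right.

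Read as a decision tree, a non-empty $\mathcal{T}_v$ partitions $\Omega$ into cells $\Omega_{v,b}$, one for each leaf. Points $s_b\in\Omega_{v,b}$ form a set with tree $\mathcal{T}_v$ if and only if, for every inner node, the points below it agree in all positions strictly between the label of its parent and its own label. This is a finite system of equations $s_b(\ell)=s_{b'}(\ell)$. The indicator of one such equation is the expectation of $\sigma^{s_b(\ell)}\sigma^{s_{b'}(\ell)}$ for a uniform sign $\sigma$. Using independent signs for all equations, we obtain random functions $\varphi_{v,b}:\Omega\to\{0,\pm 1\}$ with support $\Omega_{v,b}$, independent for different $v$, such that
\begin{equation}\label{e5}
\E\Big[\prod_b\varphi_{v,b}(s_b)\Big]=
\begin{cases}
1,&\text{if the $s_b$ increase with $b$ and have tree $\mathcal{T}_v$,}\\
0,&\text{otherwise.}
\end{cases}
\end{equation}
In $\Lambda(U)$, let $\theta_v(t)=\sum_b\varphi_{v,b}(t)\theta_{(v,b)}$,
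$$\omega_t=\sum_{S=\{v_1<\cdots<v_s\}}\mathrm{i}^{s/2}h_S\,\theta_{v_1}(t)\cdots\theta_{v_s}(t),\qquad\text{and}\qquad\omega=\int_\Omega\omega_t\,dt.$$

The contribution of the fixed forest equals $\E[(\omega^p)_U]$. To see this, expand $\omega^p$. By (\ref{e5}), exactly the configurations with this forest remain, and the occurrences of each mode $v$ are assigned to its leaves in the order of time. The $p$ factors are even, so we may arrange them by time. Now sort the generators by mode, never exchanging two generators of the same mode. This produces $\pm\theta_U$. The same exchanges turn the corresponding product of Majorana operators into $\pm 1$ with the same sign, because every mode occurs an even number of times.

For fixed $t$, each $\theta_v(t)$ is zero or a single generator up to sign. Hence $\omega_t$ arises from $h$ by deleting terms, renaming modes, and changing phases. Thus $\|\omega_t\|_*\leq\|h\|_*$, and therefore $\|\omega\|_*\leq\|h\|_*$. We apply Cauchy's estimate to $z\mapsto(\exp(z\omega))_U$ on the circle of radius $R=p/(A_q\|h\|_*)$. By Claim \ref{c2},
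\begin{equation}\label{e6}
|(\omega^p)_U|\leq p!\,R^{-p}\exp(A_qR\|h\|_*)\leq(\mathrm{e}A_q\|h\|_*)^p.
\end{equation}

Next, let $L=\lceil\log_2(9qk)\rceil$. We count the forests of length at most $Lqp$. A forest has at most $qp$ leaves. There are at most $(qp+1)^{2n}$ choices for the numbers of leaves of its trees, and then at most $4^{qp}$ choices for their shapes. For $j\leq qp$ inner nodes, there are $\binom{Lqp}{j}\leq(\mathrm{e}L)^{qp}$ choices for the gaps.

It remains to treat the longer forests. Consider the tree of $m\geq 2$ independent uniform points. The label $\ell$ of its root exceeds $j$ with probability at most $2^{-j}$, so $\E[2^{\ell/2}]\leq\sum_{j\geq 1}2^{-j/2}<3$. Given $\ell$ and the split at the root, the later bits are independent and uniform. By induction, $\E[2^{\text{length}/2}]\leq 3^{m-1}$ for all $m\geq 1$.

Finner's inequality \cite{fi} states that $\E[\prod_vf_v]\leq\prod_v\E[f_v^q]^{1/q}$ whenever the $f_v$ are non-negative functions of independent variables, and each variable affects at most $q$ of them. For fixed $S_1,\ldots,S_p$ and random times, the forest therefore satisfies $\E[2^{\text{length}/(2q)}]\leq 3^p$. So its length exceeds $Lqp$ with probability at most $(3\cdot 2^{-L/2})^p\leq(qk)^{-p/2}$. Consequently, the longer forests contribute at most $(\|h\|_1/\sqrt{qk})^p$ in modulus. A greedy coloring splits the terms into $qk$ classes of pairwise disjoint sets. Choosing one class uniformly at random shows that $\|h\|_1/\sqrt{qk}\leq\|h\|_*$.

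Together with (\ref{e6}), we obtain
$$2^{-n}\|H\|^p\leq\tr(H^p)\leq(qp+1)^{2n}\big((4\mathrm{e}L)^q\,\mathrm{e}A_q\|h\|_*\big)^p+\|h\|_*^p.$$
Taking $p$-th roots and letting $p\to\infty$ proves the claim.
\end{proof}

For a matching $M$, let
$$G(M)=\sum_v\Bigg(\sum_{S\ni v,\ S\text{ consistent with }M}h_S^2\Bigg)^{1/2}.$$

\begin{claim}\label{c4}
There is a matching $M$ with $G(M)\geq\|h\|_*/(12q\sqrt{k})$.
\end{claim}
\begin{proof}
Let $\mu$ attain $\|h\|_*$. For a matching $N$ in the support of $\mu$ and a term $S$, let $y_S(N)=1/\sqrt{k\mu(S)}$ if $S$ is consistent with $N$, and let $y_S(N)=0$ otherwise. Let $d_v(N)=1+\sum_{S\ni v}y_S(N)^2$. Since $H$ is $k$-sparse, under $\mu$ we have
$$\E[y_S]=\sqrt{\mu(S)/k}\qquad\text{and}\qquad\E[d_v]\leq 2.$$

Let $N_1,N_2,\ldots$ be independent samples from $\mu$, and declare each index {\it active} independently with probability $1/(4q)$. An index $t$ {\it claims} a mode $v$ if $t$ is active and $t\leq d_v(N_t)$. It {\it owns} $v$ if it is the only index claiming $v$. Let $M$ consist, for all $t$, of the edges of $N_t$ both of whose ends are owned by $t$. This is a matching.

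If some $t$ owns all modes of a term $S$, let $v(S)$ minimize $d_v(N_t)$ over $v\in S$, and let $z_S=y_S(N_t)/\sqrt{d_{v(S)}(N_t)}$. Otherwise, let $z_S=0$. If $z_S>0$, then $S$ is consistent with $M$. Moreover, $\sum_{S:v(S)=v}z_S^2\leq 1$ for every $v$. By the Cauchy--Schwarz inequality, $G(M)\geq\sum_S|h_S|z_S$.

Fix $S$ and $t$. Whatever happens at index $t$, the probability that another index claims a mode of $S$ is at most $\sum_{v\in S}\E[d_v]/(4q)\leq 1/2$. Let $d=\min_{v\in S}d_v\geq 1$. Summing over $t$ and using $\lfloor d\rfloor/\sqrt{d}\geq 1/\sqrt{2}$, we get
$$\E[z_S]\geq\frac{1}{8q}\,\E\left[\frac{\lfloor d\rfloor\,y_S}{\sqrt{d}}\right]\geq\frac{1}{12q}\sqrt{\frac{\mu(S)}{k}}.$$
The claim follows by linearity of expectation.
\end{proof}

Finally, let $M$ be as in Claim \ref{c4}. The energy of the matching state with signs $x\in\{\pm 1\}^M$ is a multilinear polynomial $f(x)$ of degree at most $q/2$. Each consistent term $S$ gives its own monomial, with coefficient $\pm h_S$. Writing $f_e=\partial f/\partial x_e$, we have $G(M)=2\sum_{e\in M}\E[f_e^2]^{1/2}$ for uniform $x$. Every multilinear polynomial $g$ of degree at most $d$ satisfies $\E[g^2]^{1/2}\leq\exp(d)\,\E|g|$ \cite[Theorem 9.22]{od} and $\sum_e\E|g_e|\leq d^2\max_x|g(x)|$ \cite{fhkl}. Hence $G(M)\leq C_q\max_x|f(x)|$, and Claims \ref{c3} and \ref{c4} imply the theorem.
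\end{proof}

For the upper bounds, note that every Gaussian state satisfies $\sum_u\Gamma_{uv}^2\leq 1$ for each $v$. Furthermore, for $|S|=q$, the Pfaffian $\Pf(\Gamma_S)$ is a signed sum of the products $\prod_{e\in P}\Gamma_e$ over the $(q-1)!!$ pairings $P$ of $S$. If $P$ contains at least two pairs from a set $Q$ of pairs, then
\begin{equation}\label{e7}
\prod_{e\in P}|\Gamma_e|\leq\sum_{e\in Q}\Gamma_e^2.
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm2}]
Let $p$ be a prime with $k/2<p\leq k$. Take {\it shared} modes $(\ell,x)$ for $1\leq\ell\leq q-1$ and $x\in\mathbb{Z}_p$. For each $(a,b)\in\mathbb{Z}_p^2$, form a term with coefficient $1$ from the $q-1$ modes $(\ell,a+b\ell)$ and one new {\it private} mode. Every mode lies in at most $p$ terms. Every pair of modes within a term lies in no other term and contains a shared mode. By (\ref{e7}),
$$|E_H(\Gamma)|\leq(q-1)!!\,(q-1)p$$
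for every Gaussian state $\Gamma$.

Write $H=g_1+\cdots+g_m$, where $m=p^2$ and the $g_j$ are the operators $\gamma_S$. Let $\varepsilon=(4qp)^{-1/2}$, $R_j=(1+\varepsilon g_j)/\sqrt{1+\varepsilon^2}$, and
$$\langle O\rangle=\tr(R_m\cdots R_1\,O\,R_1\cdots R_m).$$
This is a positive functional. For a monomial $O$, the operator $R_jOR_j$ equals $O+\frac{2\varepsilon}{1+\varepsilon^2}Og_j$ if $O$ commutes with $g_j$, and $\frac{1-\varepsilon^2}{1+\varepsilon^2}O$ otherwise. A monomial that contains the private mode of $g_j$ after step $j$ keeps it in all later steps, and so contributes nothing to the trace. It follows that $\langle 1\rangle=1$. Since $g_j$ anticommutes with at most $qp$ of the other terms, it also follows that
$$\langle g_j\rangle\geq\frac{2\varepsilon}{1+\varepsilon^2}\left(\frac{1-\varepsilon^2}{1+\varepsilon^2}\right)^{qp}\geq\varepsilon(1-2\varepsilon^2qp)=\frac{\varepsilon}{2}.$$
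Thus $\lambda_{\max}(H)\geq\langle H\rangle\geq p^{3/2}/(4\sqrt{q})$, which gives the theorem.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm3}(i)]
Select each term independently with probability $p=1/(4qk)$, and {\it keep} the selected terms that meet no other selected term. As in \cite{hpt}, take a perfect matching on each kept term $S$, and choose its signs uniformly at random subject to $\Pf(\Gamma_S)=\operatorname{sgn}(h_S)$. Given the kept terms, $\Pf(\Gamma_S)$ has expectation $0$ unless $S$ is a union of kept terms.

A term is kept with probability at least $p(1-qkp)=3p/4$. It has at most $k^{j-1}$ partitions into $j$ terms, because there are at most $k$ choices for the part containing the smallest uncovered mode, and the last part is determined by the others. Hence it is a union of two or more kept terms with probability at most $\sum_{j\geq 2}k^{j-1}p^j\leq p/7$. Therefore,
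$$\E[E_H(\Gamma)]\geq\left(\frac34-\frac17\right)p\,\|h\|_1\geq\frac{\|h\|_1}{8qk}.$$
Since $E_H(\Gamma)\leq\|h\|_1$, one trial reaches $\|h\|_1/(9qk)$ with probability at least $1/(72qk)$. We return the best of $144qk$ independent trials.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm3}(ii)]
Let $j=q/2$. Let $\Delta$ be the largest prime such that $d=\lceil\Delta^{j/2+1}\rceil$ satisfies $100j^2d\leq k$. For large $k$, we have $\Delta\geq j$ and $\Delta=\Theta(k^{2/(j+2)})$. The set
$$\mathcal{C}=\{(a+b,a+2b,\ldots,a+jb):a,b\in\mathbb{Z}_\Delta\}$$
is a subgroup of $\mathbb{Z}_\Delta^j$ of order $\Delta^2$ whose coordinates are uniform and pairwise independent. Consider lists of constraints, each requiring that $j$ distinct variables take values in a given coset of $\mathcal{C}$. By a theorem of Chan \cite{chan}, for every $\varepsilon>0$ it is NP-hard to distinguish lists for which some assignment satisfies a fraction at least $1-\varepsilon$ of the constraints from lists for which every assignment satisfies a fraction at most $\Delta^{2-j}+\varepsilon$. We take $\varepsilon=\Delta^{2-j}$, and call these the {\it yes-case} and the {\it no-case}.

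We reduce the number of occurrences by copying and sampling, following Trevisan \cite{tr}. Give each variable $R=100j^3d$ {\it sites} for each of its occurrences, and let $N$ be the total number of sites. A site $s$ has the modes $(s,*)$ and $(s,a)$ for $a\in\mathbb{Z}_\Delta$. To draw a {\it sample}, choose a uniform constraint, a uniform element $(a_1,\ldots,a_j)$ of its coset, and uniform sites $s_1,\ldots,s_j$ of its variables. The operator of the sample is
$$\prod_{\ell=1}^j\mathrm{i}\,\gamma_{(s_\ell,*)}\gamma_{(s_\ell,a_\ell)}.$$
The sample {\it agrees} with an assignment if the latter gives the values $a_1,\ldots,a_j$ to these variables.

Draw $dN$ independent samples. Discard a sample if one of its sites occurs in at least $k$ other samples, or if it shares two sites with another sample. Let $H$ be the sum of the remaining operators. It is $k$-sparse and strictly $q$-local. A given site occurs in a sample with probability $j/N$, and two given sites occur together with probability at most $j/(NR)$. Hence, conditionally on its outcome, a sample is discarded with probability at most $j^2d/k+j^3d/R\leq 1/50$.

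In the yes-case, fix a good assignment. The number of samples agreeing with it is binomial with mean $m\geq dN/(2\Delta^2)\geq 800$. By the inequalities of Chebyshev and Markov, with probability at least $1-16/m-4/50\geq 0.9$, at least $3m/4$ samples agree and at most $m/4$ of these are discarded. Consider the matching state with $\Gamma_{(s,*),(s,a)}=1$ whenever the variable of $s$ has value $a$. Its energy is the number of remaining samples that agree. Thus, with probability at least $0.9$,
\begin{equation}\label{e8}
\lambda_{\max}(H)\geq N\Delta^{j/2-1}/4.
\end{equation}

In the no-case, consider any Gaussian state $\Gamma$. Each term has one pairing that stays within the sites. All its other pairings contain at least two pairs joining different sites, and each such pair lies in only one term. By (\ref{e7}), these other pairings contribute at most $(q-1)!!\,N(\Delta+1)$ to $|E_H(\Gamma)|$.

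For the pairings within the sites, let $x_{s,a}=\lceil\sqrt{\Delta}\,|\Gamma_{(s,*),(s,a)}|\rceil$ and $u_{s,a}=x_{s,a}/(2\sqrt{\Delta})$. Then $\sum_au_{s,a}^2\leq 1$ and $\sum_ax_{s,a}\leq 2\Delta$. So there are at most $\binom{3\Delta}{\Delta}^N\leq 8^{N\Delta}$ possible arrays $u$. These pairings contribute at most $2^j\sum Z$, where the sum is over all $dN$ samples and $Z=\prod_\ell u_{s_\ell,a_\ell}\in[0,1]$.

Fix $u$. Let every variable independently choose one of its sites $s$ uniformly, and then take each value $a$ with probability at least $u_{s,a}^2$. A random sample agrees with this random assignment with probability at least $\E[Z^2]$. Hence $\E[Z^2]\leq 2\Delta^{-j}$, and $\E[\sum Z]\leq\sqrt{2}\,dN\Delta^{-j/2}\leq 3N\Delta$. Since $\exp(z)\leq 1+2z$ on $[0,1]$, Markov's inequality gives
$$\mathbb{P}\Big[\sum Z\geq 9N\Delta\Big]\leq\exp(6N\Delta-9N\Delta).$$
By a union bound over $u$, with probability at least $0.9$, all Gaussian states satisfy
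\begin{equation}\label{e9}
|E_H(\Gamma)|\leq BN\Delta,\qquad\text{where }B=9\cdot 2^j+2(q-1)!!.
\end{equation}

Suppose that an algorithm achieves a ratio larger than $4B\Delta^{2-j/2}$. Run it on $H$, and accept if its output violates (\ref{e9}); if $H=0$, reject. By (\ref{e8}), we accept with probability at least $0.6$ in the yes-case. In the no-case, we accept with probability at most $0.1$. Hence $\mathrm{NP}\subseteq\mathrm{BPP}$. Since $\Delta^{2-j/2}=\Theta(k^{-(j-4)/(j+2)})=\Theta(k^{-1+12/(q+4)})$, the theorem follows.
\end{proof}

\section{Conclusion}

For every even $q\geq 4$, the worst-case Gaussian approximation ratio for the norm is $k^{-1/2+o(1)}$. The logarithmic factor in Theorem \ref{thm1} comes only from counting the gaps in Claim \ref{c3}, and we do not know whether it can be removed for all $q$.

For $\lambda_{\max}$, Corollary \ref{cor} determines the exponent in the strictly $q$-local case with $q\equiv 2\pmod 4$. In general, the last step in the proof of Theorem \ref{thm1} does not control the sign of the energy, and our results then give only the ratio of Theorem \ref{thm3}(i) for $\lambda_{\max}$.

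If $\mathrm{NP}\not\subseteq\mathrm{BPP}$, then the best exponent achievable in polynomial time lies between $1-12/(q+4)$ and $1$. Its exact value for a given large $q$ remains to be determined.

\end{document}
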